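# Inapproximability of Weak Fréchet Simplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a polygonal curve $\pi$ with $n$ vertices and a threshold $\delta>0$, the simplification problem asks for a curve within distance $\delta$ of $\pi$ with as few vertices as possible. We show that under the weak Fréchet distance this problem is NP-hard to approximate within $n^{1-\varepsilon}$, even when the output may exceed $\delta$ by an arbitrary constant factor. This holds for continuous curves in $\mathbb{R}^2$ and discrete curves in $\mathbb{R}^1$, whether the output vertices must be vertices of $\pi$, must lie on $\pi$, or are unrestricted. In particular, three guarantees previously stated for the problem cannot be achieved in polynomial time unless P = NP.

## 1 Introduction

### 1.1 Motivation

Replacing a polygonal curve by a similar one with fewer vertices is a basic step in processing trajectories and maps. In *global* curve simplification, similarity is measured by a single distance between the whole input and the whole output. Three versions are standard [13]. The output vertices may be a subsequence of the input vertices (*vertex-restricted*), points taken in order along the input (*curve-restricted*), or arbitrary points (*non-restricted*).

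For the usual, or strong, Fréchet distance there are good algorithms. The vertex-restricted version can be solved in cubic time [4, 13], and the non-restricted version in near-quadratic time in the plane [12]. If the threshold may be exceeded by a constant factor, the optimal number of vertices can be matched in near-linear time [1].

The *weak* Fréchet distance [2] lets the two curves be traversed with backtracking. It suits inputs that retrace their own route, since a stretch that is travelled many times may then need to be stored only once. It is also simple to decide, as it reduces to connectivity in an undirected graph. One might therefore expect simplification to be no harder for the weak distance than for the strong one. We show that it admits essentially no approximation.

### 1.2 Weak Fréchet Simplification

The difficulty is that a choice made early in the output can be examined again later. Consider the sequence $\langle 0,14,15,30,16,0,16,30\rangle$ under the weak discrete distance with $\delta=1$. Both $\langle 0,14,30\rangle$ and $\langle 0,15,30\rangle$ simplify its first four vertices. The second also simplifies the entire sequence, by being traversed three times, while the first does not. If each $16$ is changed to $13$, the roles are exchanged.

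Fox, Nayyeri, Perry, and Raichel [10] used this effect to prove that the weak Fréchet *edit* distance is NP-hard. They build curves that zigzag over slightly perturbed copies of one sequence, so that a single set of edits is tested repeatedly. We carry their idea over to simplification. Here there is only one input curve, the output may be an arbitrary curve, and we want small perturbations to force a large error. We achieve this by nesting zigzags inside one another, in such a way that their errors add up on no-instances but can be kept apart on yes-instances.

### 1.3 Our Results

Let $n$ be the number of input vertices, and let $\varepsilon>0$ and $\rho\ge 1$ be arbitrary constants.

1. For the **weak discrete Fréchet distance** in $\mathbb{R}^1$, it is NP-hard to distinguish the following two cases (Theorem 13). In the first, a subsequence of at most $n^{\varepsilon}$ vertices is within distance $\delta$ of the input. In the second, every curve within distance $\rho\delta$ of the input has at least $n^{1-\varepsilon}$ vertices.

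2. The same holds for the **weak continuous Fréchet distance** in $\mathbb{R}^2$ (Theorem 15). Both reductions use polynomially bounded integer coordinates.

3. Consequently, unless P = NP, none of the three versions has a polynomial time **bicriteria approximation** with factor $n^{1-\varepsilon}$ on the size and factor $\rho$ on the error. Likewise, the **minimum error** for a given number of vertices cannot be approximated within any constant (Corollary 16). Unless NP has quasi-polynomial time algorithms, $\rho$ can be taken as large as $\Omega(\log\log n/\log\log\log n)$ (Corollary 17).

The exponent of the size factor is optimal, because returning the input is an $n$-approximation. We do not determine what is possible for error factors that grow faster than the one in the third item.

### 1.4 Related and Improved Upon Prior Work

Van de Kerkhof, Kostitsyna, Löffler, Mirzanezhad, and Wenk [13] set out to classify global simplification by distance measure and vertex restriction. For the weak Fréchet distance they show that the curve-restricted version is weakly NP-hard, and they leave the exact complexity of the non-restricted version undetermined. Cheng and Huang [7] solve the latter exactly in $\mathbb{R}^d$ in time $O(kn)^{O(dk)}$, where $k$ is the output size. We know of no earlier hardness result for the vertex-restricted or non-restricted version, and of no hardness of approximation for any version. By contrast, for the strong distance the minimum error has a constant factor approximation [11, 1], and the discrete problem can be solved exactly in polynomial time [3].

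Our results conflict with three statements about the weak Fréchet distance, which we take from the arXiv versions of [13] and [7]:

- an exact $O(n^3)$ time algorithm for the vertex-restricted version [13];
- a non-restricted approximation with size factor $2$ and error factor $1+\varepsilon$ [13];
- a non-restricted approximation scheme with size factor $1+\varepsilon$ and no additional error [7].

By Corollary 16, none of these guarantees is achievable in polynomial time unless P = NP. The first algorithm does permit backtracking, but it remembers only one simplified prefix for each free space interval. As Section 1.2 illustrates, two prefixes of equal size that reach the same place need not be interchangeable. The other two statements accompany algorithms for the strong distance, where a traversal never returns to an earlier piece of the output. The results of both papers for the strong distance, and the exact algorithm of [7], are unaffected.

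The closest work in technique is [10], whose reduction was in turn inspired by one of Buchin et al. [5] for uncertain curves. From [10] we take the zigzags joined at special values, and the lifting to the plane through a distant point. That paper edits one curve to match a different one, so its theorems do not apply to simplification. Our encoding of graph coloring in Section 3, with one position per clique and a Ramsey bound, follows the hardness proof of Chekuri and Khanna [6] for vector scheduling. Accumulating a gap over nested intervals is in the spirit of Chuzhoy and Naor [8]. Finally, Pratt-Hartmann [15] studied back-and-forth walks on words with exact matching, and showed that a shortest word generating a given word is unique up to reversal.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and logarithms are base $2$. A curve is a sequence of points $\pi=\langle\pi_1,\dots,\pi_n\rangle$, with size $|\pi|=n$. Its reversal is $\pi^R$, and $\circ$ denotes concatenation.

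**Weak Discrete Fréchet Distance.** For curves $\pi$ and $\sigma$, a *walk* is a sequence of index pairs in which consecutive pairs differ by at most one in each coordinate. A pair $(i,j)$ is *$\delta$-free* if $\|\pi_i-\sigma_j\|\le\delta$. The weak discrete Fréchet distance is the least $\delta$ for which a walk of $\delta$-free pairs leads from $(1,1)$ to $(|\pi|,|\sigma|)$. We write $\pi\approx_\delta\sigma$ when such a walk exists. Reversing a walk, or joining two walks by a diagonal step, gives the following.

**Observation 1.** If $\pi\approx_\delta\sigma$ and $\pi'\approx_\delta\sigma'$, then $\pi^R\approx_\delta\sigma^R$ and $\pi\circ\pi'\approx_\delta\sigma\circ\sigma'$.

**Weak Continuous Fréchet Distance.** Extend each curve by linear interpolation. The distance $\mathsf{d}^{\mathrm w}_{\mathcal F}(\pi,\sigma)$ is the infimum of $\max_t\|\pi(f(t))-\sigma(g(t))\|$ over continuous maps $f:[0,1]\to[1,|\pi|]$ and $g:[0,1]\to[1,|\sigma|]$ with $f(0)=g(0)=1$, $f(1)=|\pi|$, and $g(1)=|\sigma|$. The maps need not be monotone.

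**Simplification.** For either distance, let $\kappa_V(\pi,\delta)$ be the least size of a subsequence of $\pi$ that retains both endpoints and is within distance $\delta$ of $\pi$. Let $\kappa_N(\pi,\delta)$ be the least size of any curve within distance $\delta$ of $\pi$. The optimum of each of the three versions lies between $\kappa_N$ and $\kappa_V$, whether or not the endpoints must be preserved. An *$(\alpha,\rho)$-approximation* returns a curve within distance $\rho\delta$ of $\pi$ whose size is at most $\alpha$ times the optimum for threshold $\delta$.

## 3 Colorings and Items

We reduce from graph coloring. Zuckerman [16], derandomizing results of Feige and Kilian [9] and Khot [14], proved hardness of approximating the chromatic number $\chi(G)$ of an $m$-vertex graph. As $1\le\chi(G)\le m$, his results take the following gap form.

**Theorem 2** ([16])**.** Consider the problem of distinguishing $\chi(G)\le m^{\eta}$ from $\chi(G)\ge m^{1-\eta}$.

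(a) It is NP-hard for every constant $0<\eta<1/2$.

(b) There is a constant $\gamma>0$ such that, for $\eta=(\log m)^{-\gamma}$, it has no quasi-polynomial time algorithm unless every problem in NP has one.

Let $D\ge2$ be an integer, to be chosen later, and set
$$q=D^2,\qquad L=q^D,\qquad \eta=\frac1{3qD}.$$
Fix a graph $G=(V,E)$ with $m\ge 2^{3D^3}$ vertices. Then $m^\eta\ge2$, and since $L\le 2^{D^3}$ we also have $6L\le m$. Call $G$ a *yes-instance* if $\chi(G)\le m^\eta$ and a *no-instance* if $\chi(G)\ge m^{1-\eta}$. We turn $G$ into a problem about grouping words over the alphabet $\{0,1,\dots,q\}$.

**Definition 3.** Let $t\ge1$ be an integer. A *slot* of order $t$ is a pair $(i,y)$ with $i\in[t]$ and $y=(y_1,\dots,y_q)\in V^q$. The slots are numbered $1,\dots,tm^q$. Each tuple $z\in V^t$ defines an *item* of order $t$, which is a word with one letter per slot. Its letter in slot $(i,y)$ is $\beta$ if $y_1,\dots,y_q$ form a $q$-clique and $z_i=y_\beta$. Otherwise its letter is $0$.

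Items from different tuples are regarded as different, so there are $m^t$ of them.

**Lemma 4.** Consider the items of order $t$.

(a) For a yes-instance, they can be partitioned into at most $m^{\eta t}$ classes so that, within each class, at most one nonzero letter occurs in each slot.

(b) For a no-instance, suppose they are covered by fewer than $m^{(1-1/D)t}$ sets. Then for one of these sets, all $q$ nonzero letters occur in a single slot.

*Proof.* For (a), fix an optimal coloring and classify tuples by their sequence of colors. The $i$th entries of the tuples in one class share a color, so they include at most one vertex of any clique.

For (b), let $a=\lceil m^{2\eta}\rceil\le m^{3\eta}$. Delete independent sets of size $a$ from $G$ for as long as possible, and let $U$ be the set of remaining vertices. There are at most $m^{1-2\eta}$ deletions, so
$$|U|\ge\chi(G[U])\ge m^{1-\eta}-m^{1-2\eta}\ge m^{1-2\eta}.$$
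By the Erdős–Szekeres bound on Ramsey numbers, every graph with at least $\binom{q+a-2}{q-1}$ vertices has a $q$-clique or an independent set of size $a$. This binomial coefficient is at most $a^{q-1}$. Thus a subset of $U$ with no $q$-clique has at most $m^{3\eta(q-1)}$ vertices.

Suppose no set in the cover has all $q$ nonzero letters in one slot. Then for every set and every $i$, the $i$th entries of its tuples contain no $q$-clique. Each set therefore contains at most $m^{3\eta(q-1)t}$ tuples of $U^t$. Covering $U^t$ then takes at least $m^{(1-2\eta-3\eta(q-1))t}\ge m^{(1-3\eta q)t}=m^{(1-1/D)t}$ sets, a contradiction. ∎

## 4 Weak Discrete Fréchet Distance

In this section all curves lie in $\mathbb{R}^1$. The threshold is $1$ for yes-instances, and an integer $\rho\ge1$ for no-instances.

### 4.1 Abstract Framework

#### Names and Bridges

Let $\Delta=2\rho+D+1$. Call a curve *regular* if each of its vertices has the form $\Delta a+c$ with $a\in\mathbb{Z}$ and $c\in\{0,\dots,D\}$. Say that a real number has *name* $a$ if it lies in $[\Delta a-\rho,\ \Delta a+D+\rho]$. These intervals are disjoint, so a number has at most one name. If $\pi$ is regular and $\sigma$ is arbitrary, then the two vertices of any $\rho$-free pair have the same name. This lets us find structure in a curve $\sigma$ that we did not construct.

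**Definition 5.** Let $a\neq b$ be names. An *$(a,b)$-bridge* of a curve is a nonempty run of consecutive vertices, none named $a$ or $b$, that has a neighbor named $a$ on one side and a neighbor named $b$ on the other. We view it as a curve, read from the $a$ side to the $b$ side.

Each $(a,b)$-bridge is a maximal run avoiding both names, so distinct $(a,b)$-bridges of a curve are disjoint.

**Lemma 6.** Suppose $\pi$ is regular and $\pi\approx_\rho\sigma$. For every $(a,b)$-bridge $\tau$ of either curve, there is an $(a,b)$-bridge $\tau'$ of the other with $\tau\approx_\rho\tau'$.

*Proof.* We use only that free pairs have equal names, so by symmetry we may let $\tau$ belong to $\pi$. Let $i$ and $i'$ be the indices of its neighbors named $a$ and $b$. A walk witnessing $\pi\approx_\rho\sigma$ visits every index of $\pi$. Take a shortest subwalk, reversed if necessary, from a pair of the form $(i,j)$ to a pair of the form $(i',j')$. Call its other pairs *inner*. There is at least one inner pair, and by minimality the first index of each lies strictly between $i$ and $i'$.

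Hence $\sigma_j$ is named $a$, $\sigma_{j'}$ is named $b$, and the vertex of $\sigma$ in each inner pair has neither name. The second index thus moves from $j$ to $j'$ in steps of at most one, without taking either value at an inner pair. It follows that its values at inner pairs are exactly the indices strictly between $j$ and $j'$. These vertices form an $(a,b)$-bridge $\tau'$. The first inner pair consists of the first vertices of $\tau$ and $\tau'$, and the last inner pair consists of their last vertices. So the inner pairs witness $\tau\approx_\rho\tau'$. ∎

#### Folding Zigzags

Given two values $a,b$ and an odd number of curves, define the *zigzag*
$$\mathsf{zig}_{a,b}(P_1,\dots,P_{2k+1})=a\circ P_1\circ b\circ P_2^R\circ a\circ P_3\circ b\circ\cdots\circ a\circ P_{2k+1}\circ b .$$
We call the $P_i$ its *passes*. Note that $P_i$ always runs from its neighboring copy of $a$ to its neighboring copy of $b$. The next lemma folds a long zigzag onto a short one. The odd passes are retraced as needed, to bring each even pass next to a pass that it matches.

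**Lemma 7.** Suppose that $P_i\approx_1T_j$ for every odd $i$ and every $j$, and that for every even $i$ there is some $j$ with $P_i\approx_1T_j$. Then
$$\mathsf{zig}_{a,b}(P_1,\dots,P_{2k+1})\approx_1\mathsf{zig}_{a,b}(T_1,\dots,T_{2l+1}).$$

*Proof.* In each zigzag, number the joining vertices from $0$, so that the even ones are copies of $a$ and the odd ones are copies of $b$. In this proof, pairs refer to these numbers. If $P_i\approx_1T_j$, then a $1$-free walk connects the pair of their $a$-neighbors to the pair of their $b$-neighbors.

Fix an odd $i$. Apply this to $P_i$ and each of $T_1,T_2,\dots$ in turn. Consecutive passes share a joining vertex, so all pairs $(i-1,\text{even})$ and $(i,\text{odd})$ lie in one connected component $K_i$ of the free pairs. For even $i$, the hypothesis connects some pair $(i-1,\text{odd})\in K_{i-1}$ to some pair $(i,\text{even})\in K_{i+1}$. Thus $(0,0)\in K_1$ is connected to $(2k+1,2l+1)\in K_{2k+1}$. ∎

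#### Reduction Framework

Our basic gadget, a *stage*, is a zigzag with one even pass per item and with unperturbed odd passes. Simplifying it amounts to grouping the items. A single stage cannot force a large error, since all its passes are within distance $1$ of each other. We therefore fill every slot of every pass with a copy of the next stage. The innermost curves record the accumulated perturbation, as a vector with $L$ coordinates.

Each stage perturbs an interval of coordinates, and each nonzero letter perturbs a different $1/q$ fraction of that interval. For a yes-instance, folding a stage creates error in only one such fraction per slot. We will be able to afford leaving unfolded all later stages that touch this fraction, so errors never add up. For a no-instance, any substantial folding creates error across nearly the whole interval in some slot. Every coordinate belongs to $D$ stages, and so only about a $2\rho/D$ fraction of the construction, weighted by interval length, can be folded.

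### 4.2 The Construction

Take the complete $q$-ary tree of height $D$, with leaves $1,\dots,L$. Its internal nodes are the *stages*, numbered $1,\dots,N$ in breadth-first order. Let $I_s$ be the set of leaves below stage $s$, and let $I_{s,1},\dots,I_{s,q}$ be the sets below its children. Put $t_s=|I_s|$ and $r_s=t_sm^q$. Since $N=(L-1)/(q-1)$ and $q\ge4$,
$$\sum_{s=1}^N t_s=DL,\qquad qN\le2L,\qquad N\le L/3. \tag{1}$$

Let $u_{s,\beta}\in\{0,1\}^L$ be the indicator vector of $I_{s,\beta}$, and let $u_{s,0}=0$. For $s\in[N+1]$, a *history before $s$* is a vector $h=\sum_{i<s}u_{i,\beta_i}$ with each $\beta_i\in\{0,\dots,q\}$. Each leaf lies below $D$ stages, so the entries of a history are in $\{0,\dots,D\}$. Also, if $i<s\le N$, then either $i$ is a proper ancestor of $s$ or $I_i\cap I_s=\emptyset$. This gives the following.

**Observation 8.** For $i<s\le N$, each set $I_{i,\beta}$ either contains $I_s$ or is disjoint from it. In particular, every history before $s$ is constant on $I_s$.

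Give each stage $s$ its own *markers* $a_s,b_s,\mu_{s,0},\dots,\mu_{s,r_s}$. The markers of all stages receive the distinct values $\Delta(L+1),\Delta(L+2),\dots$, and we identify each marker with its name. We now define a regular curve $B_s(h)$ for every history $h$ before $s$.

- At the innermost level, $B_{N+1}(h)=\langle \Delta+h_1,\ 2\Delta+h_2,\ \dots,\ L\Delta+h_L\rangle$. We call such a curve a *cell*.

- For $s\le N$ and a word $e\in\{0,\dots,q\}^{r_s}$, let
$$P_s(h,e)=\mu_{s,0}\circ B_{s+1}(h+u_{s,e_1})\circ\mu_{s,1}\circ\cdots\circ B_{s+1}(h+u_{s,e_{r_s}})\circ\mu_{s,r_s}.$$

- Let $e^1,\dots,e^M$ be the $M=m^{t_s}$ items of order $t_s$, and let $\mathbf 0$ be the all-zero word. Then
$$B_s(h)=\mathsf{zig}_{a_s,b_s}\big(P_s(h,\mathbf 0),P_s(h,e^1),P_s(h,\mathbf 0),\dots,P_s(h,e^M),P_s(h,\mathbf 0)\big).$$

- The reduction outputs $\pi=B_1(0)$. Let $n=|\pi|$.

The markers of stage $s$ do not appear in any $B_{s+1}(\cdot)$, so the bridges are easy to list.

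**Observation 9.** The $(a_s,b_s)$-bridges of $B_s(h)$ are its passes. The only $(\mu_{s,j-1},\mu_{s,j})$-bridge of $P_s(h,e)$ is $B_{s+1}(h+u_{s,e_j})$.

We next bound $n$. A pass with $r$ slots has at most $2r$ markers of its own, and a zigzag with $p$ passes has at most $2p$ joining vertices. Every slot and every pass contains a cell, so each stage contributes at most four markers per cell. Hence there are at most $L+4N\le3L$ vertices per cell. The number of cells is $\prod_s(2m^{t_s}+1)r_s$, where $r_s\le Lm^q$. By (1) and $3L\le m$,
$$m^{DL}\ \le\ n\ \le\ (3L)^{N+1}m^{DL+qN}\ \le\ m^{(D+3)L}. \tag{2}$$
The curve $\pi$ can be written down in time polynomial in $n$, and its coordinates are positive integers of magnitude $O(\Delta n)$.

### 4.3 Small Chromatic Number

**Lemma 10.** If $G$ is a yes-instance, then $\kappa_V(\pi,1)\le m^{5L}$.

*Proof.* We keep track of a set $Z\subseteq[L]$ of coordinates in which the permitted error has already been used. Call $Z$ *admissible at $s$* if it is a union of sets $I_{i,\beta}$ with $i<s$, using at most one set for each $i$. For $s\le N$, Observation 8 shows that such a $Z$ either contains $I_s$ or is disjoint from it. Say that two vectors are *$Z$-close* if they agree outside $Z$ and differ by at most $1$ in each coordinate of $Z$.

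For each history $h$ before $s$ and each $Z$ admissible at $s$, we construct a subsequence $S_s(h,Z)$ of $B_s(h)$ that retains both endpoints and satisfies
$$S_s(h,Z)\approx_1B_s(h')\quad\text{for every history $h'$ before $s$ that is $Z$-close to $h$.} \tag{3}$$
We use downward induction on $s$. Set $S_{N+1}(h,Z)=B_{N+1}(h)$, for which the diagonal walk gives (3). For $s\le N$ there are two cases.

*Copying: $I_s\subseteq Z$.* Keep all passes of $B_s(h)$, and replace the curve $B_{s+1}(h+u_{s,\beta})$ in each slot by $S_{s+1}(h+u_{s,\beta},Z)$. Adding the same vector to $h$ and $h'$ leaves them $Z$-close. So (3) follows by induction and Observation 1.

*Folding: $I_s\cap Z=\emptyset$.* Partition the items of order $t_s$ as in Lemma 4(a). For a class $C$ and a slot $j$, let $Z_{C,j}=Z\cup I_{s,\beta}$ if a nonzero letter $\beta$ occurs in slot $j$ within $C$, and let $Z_{C,j}=Z$ otherwise. This set is admissible at $s+1$.

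Let the last item of each class be its representative. For every other item, delete its pass, the next pass, and the joining vertex that follows each of these two. What remains is a zigzag with the same endpoints. In each remaining odd pass, replace every $B_{s+1}(h)$ by $S_{s+1}(h,Z)$, and call the result $T_{\mathbf 0}$. In the pass of the representative $e$ of class $C$, replace the curve in slot $j$ by $S_{s+1}(h+u_{s,e_j},Z_{C,j})$, and call the result $T_C$. This defines $S_s(h,Z)$.

Let $h'$ be $Z$-close to $h$. By induction, $T_{\mathbf 0}\approx_1P_s(h',\mathbf 0)$. Now let $e'\in C\cup\{\mathbf 0\}$. In slot $j$, either $e_j=e'_j$, or one of them is $0$ and the other is the letter $\beta$ defining $Z_{C,j}$. Since $I_s$ is disjoint from $Z$, the vectors $h+u_{s,e_j}$ and $h'+u_{s,e'_j}$ are $Z_{C,j}$-close in both cases. By induction, $T_C\approx_1P_s(h',e')$. Thus the odd passes of $B_s(h')$ match every pass of $S_s(h,Z)$, and each even pass matches the pass of its class. Lemma 7 gives (3).

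By (3), $S_1(0,\emptyset)\approx_1\pi$. It remains to count its vertices. A cell of $S_1(0,\emptyset)$ is specified by choosing a pass and a slot at each stage in turn. For a given cell, let $K$ be the set of stages that were copied along the way, and let $Z$ be the final admissible set. Then $|Z|\le\sum_st_s/q=L/D$. Every $I_s$ with $s\in K$ is contained in $Z$, and each leaf lies below $D$ stages, so
$$\sum_{s\in K}t_s\le D|Z|\le L .$$
A copied stage has at most $3m^{t_s}$ passes, and a folded stage has at most $3m^{\eta t_s}$. Therefore the number of cells sharing a given set $K$ is at most
$$\prod_{s\in K}3m^{t_s}r_s\prod_{s\notin K}3m^{\eta t_s}r_s\ \le\ (3L)^Nm^{qN+L+\eta DL}\ \le\ (3L)^Nm^{4L}.$$
There are at most $2^N$ sets $K$, and as in Section 4.2 there are at most $3L$ vertices per cell. The total is at most $(6L)^{N+1}m^{4L}\le m^{5L}$. ∎

### 4.4 Large Chromatic Number

Now let $G$ be a no-instance. For a nonempty set $H$ of histories before $s$, say that a curve $\sigma$ *serves $H$ at $s$* if $\sigma\approx_\rho B_s(h)$ for all $h\in H$. Define the *spread* of $H$ as
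$$\Phi(H)=\sum_{\lambda=1}^L\Big(\max_{h\in H}h_\lambda-\min_{h\in H}h_\lambda\Big).$$
The next lemma says that at each stage, either the spread grows or the curve splits into many pieces. A *piece* of $\sigma$ is a run of consecutive vertices, read in either direction.

**Lemma 11.** If $\sigma$ serves $H$ at $s\le N$, then at least one of the following holds.

(i) Some piece of $\sigma$ serves a set $H'$ at $s+1$ with $\Phi(H')\ge\Phi(H)+t_s-t_s/q$.

(ii) There are at least $m^{(1-1/D)t_s}$ disjoint pieces of $\sigma$, each of which serves some set $H'$ at $s+1$ with $\Phi(H')\ge\Phi(H)-t_s/q$.

*Proof.* Let $\mathcal T$ be the collection of $(a_s,b_s)$-bridges of $\sigma$. It depends only on $\sigma$, and not on any history. For $\tau\in\mathcal T$ and $h\in H$, let $W(\tau,h)$ consist of those $e$, among $\mathbf 0$ and the items of order $t_s$, for which $\tau\approx_\rho P_s(h,e)$. The two directions of Lemma 6, together with Observation 9, give two facts:

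- every set $W(\tau,h)$ is nonempty;
- for each fixed $h$, the sets $W(\tau,h)$ with $\tau\in\mathcal T$ cover all the items.

Fix $\tau\in\mathcal T$ and a slot $j$. As $\tau$ matches some pass, Lemma 6 shows that it has a $(\mu_{s,j-1},\mu_{s,j})$-bridge. Choose one and call it $\tau_j$. For every $h\in H$ and $e\in W(\tau,h)$, Lemma 6 matches $\tau_j$ to such a bridge of $P_s(h,e)$, and by Observation 9 there is only one. Hence $\tau_j$ serves, at $s+1$, the set
$$H'=\{\,h+u_{s,e_j}\ :\ h\in H,\ e\in W(\tau,h)\,\}.$$

We compare the two spreads. By the first fact, every $h\in H$ contributes to $H'$. So a coordinate outside $I_s$ takes the same values on $H'$ as on $H$. On $I_s$, each $h\in H$ is constant by Observation 8. Let $h^+$ and $h^-$ have the largest and smallest constant, and let $w$ be the difference. The coordinates in $I_s$ contribute $wt_s$ to $\Phi(H)$.

Fix any $e^-\in W(\tau,h^-)$. For each $\lambda\in I_s$ and each $e^+\in W(\tau,h^+)$, the contribution of $\lambda$ to $\Phi(H')$ is at least
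$$w+\big(u_{s,e^+_j}\big)_\lambda-\big(u_{s,e^-_j}\big)_\lambda. \tag{4}$$
The middle term is nonnegative, and the last term is nonzero for at most $t_s/q$ values of $\lambda$. Thus $\Phi(H')\ge\Phi(H)-t_s/q$, for every choice of $\tau$ and $j$.

If $|\mathcal T|\ge m^{(1-1/D)t_s}$, then the pieces $\tau_1$, for $\tau\in\mathcal T$, are disjoint and give (ii). Otherwise, apply Lemma 4(b) to the cover of the items by the sets $W(\tau,h^+)$. We obtain a bridge $\tau$ and a slot $j$ such that all $q$ nonzero letters occur in slot $j$ within $W(\tau,h^+)$. For this choice, each $\lambda\in I_s$ has an $e^+$ that makes the middle term of (4) equal to $1$. Summing over $\lambda$ gives (i). ∎

**Lemma 12.** If $G$ is a no-instance, then $\kappa_N(\pi,\rho)\ge m^{(D-2\rho-2)L}$.

*Proof.* Define
$$\Psi_s(H)=\Phi(H)+\Big(1-\frac1q\Big)\sum_{i=s}^Nt_i-2\rho L .$$
We show by downward induction on $s$ that if $\sigma$ serves $H$ at $s$, then $|\sigma|\ge m^{(1-1/D)\Psi_s(H)}$.

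Let $s=N+1$. For each $\lambda\in[L]$, the curve $\sigma$ has a vertex named $\lambda$. For every $h\in H$, this vertex is within $\rho$ of the only vertex of $B_{N+1}(h)$ with that name, which is $\lambda\Delta+h_\lambda$. So each coordinate contributes at most $2\rho$ to the spread. Then $\Psi_{N+1}(H)\le0$, and the claim holds because $|\sigma|\ge1$.

For $s\le N$, apply Lemma 11. In case (i) we have $\Psi_{s+1}(H')\ge\Psi_s(H)$, so the single piece is already large enough. In case (ii) each piece has $\Psi_{s+1}(H')\ge\Psi_s(H)-t_s$, and summing over the pieces gives
$$|\sigma|\ \ge\ m^{(1-1/D)t_s}\cdot m^{(1-1/D)(\Psi_s(H)-t_s)}\ =\ m^{(1-1/D)\Psi_s(H)}.$$

Finally, any $\sigma$ with $\sigma\approx_\rho\pi$ serves $\{0\}$ at stage $1$. We have $\Psi_1(\{0\})=(D-1/D-2\rho)L\le DL$, and therefore $(1-1/D)\Psi_1(\{0\})\ge\Psi_1(\{0\})-L\ge(D-2\rho-2)L$. ∎

We can now choose $D$. Given constants $0<\varepsilon<1/2$ and $\rho$, which we may round up to an integer, take any integer
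$$D\ge(2\rho+5)/\varepsilon. \tag{5}$$
By (2) and Lemma 10, a yes-instance has $\kappa_V(\pi,1)\le n^{5/D}\le n^\varepsilon$. By (2) and Lemma 12, a no-instance has
$$\kappa_N(\pi,\rho)\ \ge\ n^{(D-2\rho-2)/(D+3)}\ =\ n^{1-(2\rho+5)/(D+3)}\ \ge\ n^{1-\varepsilon}.$$
For constant $D$, the value $\eta$ is constant, $n$ is polynomial in $m$, and graphs with fewer than $2^{3D^3}$ vertices can be handled by brute force. Theorem 2(a) therefore yields the following.

**Theorem 13.** Fix $0<\varepsilon<1/2$ and $\rho\ge1$. Given a curve $\pi$ in $\mathbb{R}^1$ with $n$ vertices and integer coordinates of magnitude $O(n)$, it is NP-hard to distinguish $\kappa_V(\pi,1)\le n^\varepsilon$ from $\kappa_N(\pi,\rho)\ge n^{1-\varepsilon}$ under the weak discrete Fréchet distance.

## 5 Weak Continuous Fréchet Distance

As in [10], we move to the plane by visiting a distant point between every two consecutive vertices. Let $\pi$ be a curve with $n\ge2$ vertices in $[0,R]$, let $Y=2R+5\rho$, and call $o=(0,Y)$ the *apex*. Define
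$$\widehat\pi=\langle(\pi_1,0),\,o,\,(\pi_2,0),\,o,\,\dots,\,o,\,(\pi_n,0)\rangle .$$
A simplification of $\widehat\pi$ need not have this form, so we must recover a discrete curve from an arbitrary planar one.

**Lemma 14.** With the weak continuous distance for $\widehat\pi$ and the weak discrete distance for $\pi$,
$$\kappa_V(\widehat\pi,1)\le2\,\kappa_V(\pi,1)\qquad\text{and}\qquad\kappa_N(\widehat\pi,\rho)\ge\kappa_N(\pi,8\rho).$$

*Proof.* Let $\sigma$ realize $\kappa_V(\pi,1)$. Then $\widehat\sigma$, formed with the same apex, is a subsequence of $\widehat\pi$ that retains both endpoints. To simulate a step from $(i,j)$ to $(i',j')$ of a $1$-free walk, move linearly and simultaneously on both curves up to an adjacent copy of the apex, and then down to $(\pi_{i'},0)$ and $(\sigma_{j'},0)$. A curve whose index does not change returns along the edge it went up. By convexity the distance never exceeds $1$. This proves the first inequality.

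For the second, let $\sigma$ be a planar curve with $\mathsf{d}^{\mathrm w}_{\mathcal F}(\widehat\pi,\sigma)\le\rho$. Put $c=2\rho$, and fix maps $f,g$ for which the distance is always at most $c$. Removing the copies of the apex splits the parameter interval of $\widehat\pi$ into $n$ relatively open intervals, which we call *teeth*. Tooth $i$ contains the *tip* $(\pi_i,0)$.

Call a parameter of $\sigma$ *low* if its point has height at most $c$. A *dip* is a maximal parameter interval on which the height is less than $Y-c$ and which contains a low parameter. Since $Y-c>c$, every low parameter is in a dip. If an edge has a low parameter, then its lower endpoint is low and lies in the same dip. So each dip contains a vertex, and the dips can be listed in order as $J_1,\dots,J_p$ with $p\le|\sigma|$. Both endpoints of $\sigma$ are low, so they lie in $J_1$ and $J_p$.

While $g$ stays in a dip, $f$ cannot reach the apex, and so it stays in one tooth. A point of tooth $i$ at height at most $2c$ has $x$-coordinate within $2cR/Y\le c$ of $\pi_i$. Consequently,
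$$\text{if $g(t)$ is low and $f(t)$ is in tooth $i$, then $\sigma(g(t))$ has $x$-coordinate within $2c$ of $\pi_i$.} \tag{6}$$

Fix a dip $J_j$, and let $\ell\le\ell'$ be its first and last low parameters. Take the first time at which $g=\ell'$, and the last time up to then at which $g=\ell$. Between these times, $g$ stays in $J_j$ and visits all of its low parameters. Meanwhile $f$ stays in one tooth $i$, and we set $\sigma'_j=\pi_i$. By (6), the point at every low parameter of $J_j$ has $x$-coordinate within $2c$ of $\sigma'_j$. This defines a curve $\sigma'=\langle\sigma'_1,\dots,\sigma'_p\rangle$ in $\mathbb{R}^1$.

Let $T$ be the set of times at which $g$ is low. For $t\in T$, let $i(t)$ be the tooth containing $f(t)$, and let $j(t)$ be the dip containing $g(t)$. By (6) and the previous paragraph, $|\pi_{i(t)}-\sigma'_{j(t)}|\le4c=8\rho$.

The set $T$ is compact and contains $0$ and $1$, and the pair $(i(t),j(t))$ is locally constant on it. Thus the pair changes only finitely often, each time across an open interval disjoint from $T$. During such an interval $g$ meets no low parameter, so $j$ changes by at most one. Also $f$ meets no tip, as that would force $g$ to be low, so $i$ changes by at most one. The successive pairs form an $8\rho$-free walk from $(1,1)$ to $(n,p)$. Hence $\kappa_N(\pi,8\rho)\le p\le|\sigma|$. ∎

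Apply Theorem 13 with $\varepsilon/2$ and $8\rho$, and lift the resulting curve. Its size becomes $\hat n=2n-1$. We may assume $n^{\varepsilon/2}\ge2$, which gives $2n^{\varepsilon/2}\le\hat n^{\varepsilon}$ and $n^{1-\varepsilon/2}\ge\hat n^{1-\varepsilon}$. Lemma 14 then gives our main result.

**Theorem 15.** Fix $0<\varepsilon<1/2$ and $\rho\ge1$. Given a curve $\pi$ in $\mathbb{R}^2$ with $n$ vertices and integer coordinates of magnitude $O(n)$, it is NP-hard to distinguish $\kappa_V(\pi,1)\le n^\varepsilon$ from $\kappa_N(\pi,\rho)\ge n^{1-\varepsilon}$ under the weak continuous Fréchet distance.

Both theorems extend to every higher dimension, because projecting a simplification onto the line or plane containing $\pi$ increases neither its size nor its distance to $\pi$.

## 6 Hardness of Approximation

Apply Theorem 13 or 15 with $\varepsilon/3$ in place of $\varepsilon$. On a yes-instance, an $(n^{1-\varepsilon},\rho)$-approximation with $\delta=1$ returns at most $n^{1-2\varepsilon/3}$ vertices. On a no-instance it must return at least $n^{1-\varepsilon/3}$, so it distinguishes the two cases.

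Similarly, suppose we are given the budget $k=\lfloor n^{\varepsilon/3}\rfloor$ and wish to minimize the error. On a yes-instance the optimal error is at most $1$. On a no-instance, even $kn^{1-\varepsilon}$ vertices do not suffice for error $\rho$. Whether a returned curve has error at most $\rho$ can be decided in polynomial time by a connectivity test in the free space [2]. We obtain the following.

**Corollary 16.** Fix $0<\varepsilon<1$ and $\rho\ge1$. Consider vertex-restricted, curve-restricted, or non-restricted simplification, under the weak continuous Fréchet distance in dimension at least $2$ or the weak discrete Fréchet distance in dimension at least $1$. Unless P = NP:

(a) there is no polynomial time $(n^{1-\varepsilon},\rho)$-approximation;

(b) no polynomial time algorithm, given $k$, returns a curve with at most $kn^{1-\varepsilon}$ vertices whose error is at most $\rho$ times the least error achievable with $k$ vertices.

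Finally, Lemmas 4 through 14 do not require $D$ or $\rho$ to be constant. Let $D$ be the largest integer with $L=D^{2D}\le\log m$, so that $D=\Theta(\log\log m/\log\log\log m)$. For large $m$ we have $m\ge2^{3D^3}$ and $(\log m)^{-\gamma}\le1/(3D^3)$. The two cases of Theorem 2(b) are therefore yes-instances and no-instances in the sense of Section 3.

By (2), $m\le n\le m^{(D+3)\log m}$. Hence the reduction takes quasi-polynomial time, and $\log\log n=\Theta(\log\log m)$. The argument for Corollary 16 uses (5) with parameters no more demanding than $\varepsilon/6$ and $8\rho$. It thus applies whenever $D\ge6(16\rho+5)/\varepsilon$, which for large $m$ holds with $\rho=\lfloor\varepsilon D/126\rfloor$.

**Corollary 17.** For every $0<\varepsilon<1$ there is a constant $c>0$ with the following property. Unless every problem in NP has a quasi-polynomial time algorithm, neither guarantee in Corollary 16 can be achieved in quasi-polynomial time with $\rho=c\log\log n/\log\log\log n$.

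## References

[1] P. K. Agarwal, S. Har-Peled, N. H. Mustafa, and Y. Wang. Near-linear time approximation algorithms for curve simplification. *Algorithmica*, 42:203–219, 2005.

[2] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.*, 5:75–91, 1995.

[3] S. Bereg, M. Jiang, W. Wang, B. Yang, and B. Zhu. Simplifying 3D polygonal chains under the discrete Fréchet distance. In *Proc. LATIN*, 2008.

[4] K. Bringmann and B. R. Chaudhury. Polyline simplification has cubic complexity. In *Proc. SoCG*, 2019.

[5] K. Buchin, M. Löffler, T. Ophelders, A. Popov, J. Urhausen, and K. Verbeek. Computing the Fréchet distance between uncertain curves in one dimension. *Comput. Geom.*, 109, 2023.

[6] C. Chekuri and S. Khanna. On multidimensional packing problems. *SIAM J. Comput.*, 33(4):837–851, 2004.

[7] S.-W. Cheng and H. Huang. Solving Fréchet distance problems by algebraic geometric methods. In *Proc. SODA*, 2024. arXiv:2308.14569.

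[8] J. Chuzhoy and J. Naor. New hardness results for congestion minimization and machine scheduling. *J. ACM*, 53(5):707–721, 2006.

[9] U. Feige and J. Kilian. Zero knowledge and the chromatic number. *J. Comput. Syst. Sci.*, 57(2):187–199, 1998.

[10] E. Fox, A. Nayyeri, J. J. Perry, and B. Raichel. Fréchet edit distance. In *Proc. SoCG*, 2024. arXiv:2403.12878.

[11] M. Godau. A natural metric for curves: computing the distance for polygonal chains and approximation algorithms. In *Proc. STACS*, 1991.

[12] L. J. Guibas, J. Hershberger, J. S. B. Mitchell, and J. Snoeyink. Approximating polygons and subdivisions with minimum-link paths. *Int. J. Comput. Geom. Appl.*, 3(4):383–415, 1993.

[13] M. van de Kerkhof, I. Kostitsyna, M. Löffler, M. Mirzanezhad, and C. Wenk. Global curve simplification. In *Proc. ESA*, 2019. arXiv:1809.10269.

[14] S. Khot. Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring. In *Proc. FOCS*, 2001.

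[15] I. Pratt-Hartmann. Walking on words. In *Proc. CPM*, 2024. arXiv:2208.08913.

[16] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing*, 3(6):103–128, 2007.
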